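\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact Bose-Einstein spectrum from integrable dynamics in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional Gross-Pitaevskii equation can thermalize
single-particle observables completely, although it is integrable. For every
temperature we construct initial states, at rest and with their energy at very
long wavelengths, whose long-time energy per Bogoliubov mode tends to the
Bose-Einstein law in the limit of weak interaction. The system length is
unrestricted, and only an arbitrarily weak initial noise is needed. The result
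follows from a general formula for the relaxed spectrum, which also shows that
random-phase ensembles of fixed bandwidth do not thermalize in this limit.
\end{abstract}
\maketitle

\section{Introduction}

The one-dimensional (1D) Bose gas with contact repulsion is integrable
\cite{LL}, and so is its classical field description, the Gross-Pitaevskii
equation (GPE) \cite{ZS}. Its late-time state should therefore be a generalized
Gibbs ensemble \cite{Rigol}. Yet quasicondensates on atom chips are well
described by a thermal gas of Bogoliubov quasiparticles \cite{H}. One
explanation is a weak violation of integrability \cite{MSS}.

Grisins and Mazets \cite{GM} found numerically that the GPE alone can do much
of the work. In their simulations a narrow band of phonons relaxed to a spectrum
close to the Bose-Einstein one, while particle-like excitations did not. The
agreement was approximate, and the thermal cusp at zero momentum was missing.
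This leaves open whether integrable dynamics can produce the Bose-Einstein law
itself, and from which initial states.

Here we prove that it can, at any temperature, in the limit of weak
interaction. For a class of long-wave initial states we express the relaxed
spectrum as an Abel transform of the initial density distribution. Exactly one
distribution in this class gives the Bose-Einstein law at a prescribed
temperature, and we write it down.

Several earlier results are close to ours. Del Vecchio Del Vecchio
\textit{et al.} \cite{DV} obtained the one-point density statistics of the
relaxed classical field, assuming a generalized Gibbs ensemble. Under a similar
assumption, Bouchoule \textit{et al.} \cite{BDDG} computed relaxed phonon
populations in the low-energy quantum gas; in their example the populations are
nearly, but not exactly, thermal. Approximately Planckian spectra have also been
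seen in classical wave simulations \cite{Shirokoff}. Among rigorous results,
long-time asymptotics are known for localized perturbations of the condensate on
the line \cite{CJ}, and a hydrodynamic limit is known for the Toda lattice
\cite{AN}. Our Abel transform is the counterpart of the familiar WKB formula for
scattering data \cite{JLM}.

Our problem differs from scattering on the line, because the energy is extensive
and the waves never leave the ring. We do not assume a generalized Gibbs
ensemble. The main step is to prove that the relaxed state stores a vanishing
fraction of its energy in large fluctuations, uniformly in the system length.

\section{Analytical approach}

\subsection{Model and results}

Let $m$ be the atomic mass, $g>0$ the coupling and $\bar n$ the background
density. We measure length in units of $\xi=\hbar/\sqrt{mg\bar n}$, energy and
temperature in units of $g\bar n/2$, and the field in units of $\sqrt{\bar n}$.
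The GPE becomes
\begin{equation}
i\psi_t=-\psi_{xx}+2(|\psi|^2-1)\psi ,\qquad \psi(x+L)=\psi(x).
\label{gpe}
\end{equation}
The small parameter is $\eps=\sqrt\gamma=1/(\bar n\xi)$, where $\gamma$ is the
Lieb-Liniger parameter. Angle brackets denote the spatial average, and
$f_k=\langle fe^{-ikx}\rangle$. For $\psi=|\psi|e^{i\phi}$ put
\[
r=|\psi|^2-1,\qquad q=e^{-i\phi}\psi_x=|\psi|_x+i|\psi|\phi_x,\qquad
e=\langle r^2+|\psi_x|^2\rangle ,
\]
with $q=0$ where $\psi=0$. The total energy $Le/\eps$ is the sum of the mode
energies $E_k$, which we collect in a measure $\cE_\psi$ on the $k$ axis:
\begin{equation}
E_k=\frac L\eps\left(|r_k|^2+|(\re q)_k|^2+|(\im q)_k|^2\right),\qquad
\cE_\psi=\frac1L\sum_kE_k\,\delta_k .
\label{Ek}
\end{equation}
To second order in the fluctuations, $E_k$ is the observable of Ref.~\cite{GM}.
In the form (\ref{Ek}) it stays finite at phase slips. The Bose-Einstein law is
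$\cE=E_{\rm BE}(k)\,dk/2\pi$, where
\[
E_{\rm BE}(k)=\frac{\Omega_k}{\exp(\Omega_k/T)-1},\qquad
\Omega_k=|k|\sqrt{k^2+4}.
\]
Convergence of measures always means convergence against bounded continuous
functions.

We call an initial ensemble \emph{noisy} if it has finite mean energy and the
form $\psi_0+\sum_kc_kg_ke^{ikx}$. Here $\psi_0\in H^1$ may be deterministic or
random, the $g_k$ are standard complex Gaussians independent of each other and of
$\psi_0$, and $c_k>0$ with $\sum(1+k^2)c_k^2<\infty$. The noise may be
arbitrarily weak; it only removes exact resonances. We consider families of
ensembles with $\eps\to0$ and an \emph{arbitrary} length $L=L(\eps)$.

For $\im z>0$ the Zakharov-Shabat problem
\begin{equation}
f_1'=-izf_1+i\psi f_2,\qquad f_2'=izf_2-i\bar\psi f_1
\label{zs}
\end{equation}
has Bloch solutions $f^\pm(x+L)=e^{\pm ip(z)L}f^\pm(x)$, with
$M(z)=\im p(z)>0$. The function $M$ is conserved, and so is
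\[
F(\kappa)=\langle r\rangle-2\omega\,[M(i\kappa)-\omega],\qquad
\omega=\sqrt{1+\kappa^2}.
\]

\medskip\noindent\textbf{Theorem 1.} \textit{Suppose that a family of noisy
ensembles satisfies, for some finite even measure $\cE_\infty$ on $\R$,}
\begin{equation}
\frac e\eps\to\cE_\infty(\R)\ \ \textit{in mean},\qquad
\frac{F(\kappa)}\eps\to\int\frac{\cE_\infty(dk)}{k^2+4\omega^2}\ \
\textit{in probability for each }\kappa\ge2 .
\label{hyp}
\end{equation}
\textit{(a) For each $\eps$ the ensemble mean of $\cE_{\psi(t)}$ has a limit as
$t\to\infty$. This limit tends to $\cE_\infty$ as $\eps\to0$.}

\noindent\textit{(b) If $\cE_\infty$ has no atom at $k=0$, then in the same
sense the structure factor $S_k=L|r_k|^2/\eps$ and the symmetrized momentum
distribution $n_k=L(|\psi_k|^2+|\psi_{-k}|^2)/2\eps$ obey}
\[
\frac1L\sum_kS_k\delta_k\to\frac{2}{k^2+4}\,\cE_\infty,\qquad
\frac1L\sum_kk^2n_k\delta_k\to\frac{k^2+2}{k^2+4}\,\cE_\infty .
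\]

Next consider slowly varying fields $\psi_0$, described by a measure $\nu$ on
$(0,\infty)$ with $\int r^2d\nu<\infty$:
\begin{equation}
\langle|\psi_{0x}|^2\rangle=o(\eps),\qquad
\eps^{-1}\langle r^2f(r)\rangle\to\int r^2f(r)\,\nu(dr)
\quad\text{for all bounded continuous }f .
\label{slow}
\end{equation}
Thus the density excess lies in $dr$ on a fraction $\eps\,\nu(dr)$ of the ring.

\medskip\noindent\textbf{Theorem 2.} \textit{Under (\ref{slow}) the initial
spectrum $\cE_{\psi_0}$ concentrates at $k=0$. With sufficiently weak noise,
Theorem~1 applies and $\cE_\infty=E(k)\,dk/2\pi$, where}
\begin{equation}
E(k)=k^2\int\sqrt{(4r-k^2)_+}\;\nu(dr).
\label{abel}
\end{equation}
\textit{For every $T>0$, one has $E=E_{\rm BE}$ if and only if
$\nu(dr)=\nu_T(r)\,dr$, where}
\begin{equation}
\nu_T(r)=\frac1\pi\int_r^\infty\frac{h''(u)\,du}{\sqrt{u-r}},\qquad
h(u)=\frac{\sqrt{1+1/u}}{\exp[4\sqrt{u(1+u)}/T]-1}.
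\label{nuT}
\end{equation}
\textit{The function $\nu_T$ is positive. There are smooth positive fields
$\psi_0$ with $\langle r\rangle=0$ that satisfy (\ref{slow}) with this measure.}

\medskip
For these fields, part (b) gives $S_k=2k^2E_{\rm BE}/\Omega_k^2$ and
$n_k=(k^2+2)E_{\rm BE}/\Omega_k^2$. These are the thermal Bogoliubov formulas
without their zero-point terms. The rest of this section contains the proofs.

\subsection{The long-time limit}

We use the action-angle theorem of Ref.~\cite{GK}. A bi-analytic map sends
$\psi\in H^1$ to coordinates $(\zeta_n)_{n\in\mathbb Z}$ in a weighted $\ell^2$
space. The energy, particle number and momentum are analytic functions of the
actions $I_n=|\zeta_n|^2$, and $\zeta_n(t)=e^{-i\varpi_nt}\zeta_n(0)$. After
rescaling to unit period \cite{GK,Kor},
\begin{equation}
\varpi_n=\varpi_n(0)+4\sum_lI_l-2I_n+O(I^2).
\label{freq}
\end{equation}
Fields with equal actions form a torus, on which $e$ and $p(z)$ are constant.
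Let $\E$ and $\Prob$ denote the mean and the probability for independent uniform
angles on this torus. They are invariant under time evolution, translations and
$\psi\to e^{i\vartheta}\psi$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $O$ be continuous on $H^1$ with
$|O|\le Ce$. In a noisy ensemble, the mean of $O(\psi(t))$ tends to the mean of
$\E O$ as $t\to\infty$.}

\smallskip\noindent\textit{Proof.} By (\ref{freq}), every nontrivial finite
integer combination $\Phi$ of the $\varpi_n$ is a nonconstant analytic function
on $H^1$. We claim that its law is absolutely continuous. For any analytic $G$,
any real Fourier direction $v$ and any null set $S\subset\R$, the event
$\{G\in S,\ \partial_vG\ne0\}$ has probability zero. This follows by conditioning
on everything but the Gaussian coordinate along $v$. Take $G=\Phi$, and then take
for $G$ each partial derivative of $\Phi$, with $S=\{0\}$. Almost surely on
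$\{\Phi\in S\}$, all derivatives of $\Phi$ then vanish. This is impossible, so
the claim holds.

Up to an arbitrarily small error, uniform in $t$, we may restrict the ensemble to
a compact union of tori. There $O$ is uniformly approximated by polynomials in
finitely many $\zeta_n,\bar\zeta_n$. A monomial either depends only on the
actions or evolves by a factor $e^{-i\Phi t}$. In the second case its mean tends
to zero by the Riemann-Lebesgue lemma. $\square$

\medskip
The lemma applies to $\int f\,d\cE_\psi$ and to the observables in part (b).
Indeed, $\psi\mapsto q$ is continuous from $H^1$ to $L^2$, because $\psi_x=0$
almost everywhere on $\{\psi=0\}$. It remains to find the limits of the torus
means.

Along a subsequence of any sequence $\eps\to0$, the limits (\ref{hyp}) hold
almost surely for all rational $\kappa\ge2$, and these values of $\kappa$
suffice below. Convergence of $e/\eps$ in mean allows us to take ensemble means
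at the end. We may therefore treat a deterministic sequence of tori satisfying
(\ref{hyp}). Setting $\zeta_n=0$ for large $|n|$ approximates a torus uniformly
in $H^1$. So we may also assume that each torus consists of smooth fields with
finitely many spectral gaps.

\subsection{Conserved quantities}

For $z=\lambda+i\eta$ with $\eta>0$, the Weyl functions $s_+=f_1^+/f_2^+$ and
$s_-=f_2^-/f_1^-$ lie in the unit disk. They are also defined for nonperiodic
$\psi$, through the solutions that are square integrable at $\pm\infty$. We need
three standard facts \cite{CG}: they depend continuously on $\psi$ under locally
uniform convergence, they vanish as $z\to i\infty$, and their values at $x=0$ for
all $z$ determine $\psi$. A phase rotation sends $s_\pm$ to
$e^{\pm i\vartheta}s_\pm$. Define
\[
N_\pm=\frac{1+|s_\pm|^2}{1-|s_\pm|^2},\qquad N=\frac{1+s_+s_-}{1-s_+s_-}.
\]
Equation (\ref{zs}) gives $(|f_1|^2-|f_2|^2)'=2\eta(|f_1|^2+|f_2|^2)$ and
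$(f_1^-\partial_zf_2^+-f_2^-\partial_zf_1^+)'=i(f_1^-f_2^++f_2^-f_1^+)$.
Integrating over a period yields the identities of Johnson-Moser and Kotani type
\cite{JMK}
\begin{equation}
\langle N_\pm\rangle=M(z)/\eta,\qquad \langle N\rangle=p'(z).
\label{kotani}
\end{equation}
Let $\sigma_\psi$ be the positive measure obtained as the boundary value of
$\re N\,d\lambda$ at $x=0$. Then $\E\sigma_\psi=d\re p$, so $\re p$ is
nondecreasing on $\R$.

\paragraph*{Trace formula.} For a finite-gap field, $p$ is continuous up to $\R$
and $p=z-\langle|\psi|^2\rangle/2z+O(z^{-2})$ \cite{GK,KM}. With
$\Gamma(\lambda)=M(\lambda+i0)\ge0$, it follows that
\begin{equation}
p(z)=z+\frac1\pi\int\frac{\Gamma(\lambda)\,d\lambda}{\lambda-z},\qquad
\int\Gamma\,d\lambda=\frac\pi2\langle|\psi|^2\rangle .
\label{herg}
\end{equation}
Put $p_0=\sqrt{z^2-1}\sim z$. Integrate $(p-p_0)p_0z/(z^2+\kappa^2)$, which
behaves as $-\langle r\rangle/2z$ at infinity, around the upper half-plane. The
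imaginary part of the result is
\begin{equation}
\frac\pi2F(\kappa)=\int_{|\lambda|>1}
\frac{\Gamma(\lambda)|\lambda|\sqrt{\lambda^2-1}}{\lambda^2+\kappa^2}\,d\lambda
+\int_0^1\frac{\re[p(\lambda)-p(-\lambda)]\,\lambda\sqrt{1-\lambda^2}}
{\lambda^2+\kappa^2}\,d\lambda .
\label{trace}
\end{equation}
Both integrands are nonnegative. So $F/\eps$ is the Stieltjes transform of a
positive measure in the variable $\lambda^2$. By (\ref{hyp}), its limit is the
transform of a measure supported on $\lambda^2=1+k^2/4\ge1$. The continuity
theorem for Stieltjes transforms and the monotonicity of $\re p$ now give
\begin{equation}
\int_\Lambda\Gamma\,d\lambda=O(\eps),\qquad \E\sigma_\psi(\Lambda')=o(\eps)
\label{apriori}
\end{equation}
for compact sets $\Lambda\subset\{|\lambda|>1\}$ and $\Lambda'\subset(-1,1)$.
The second bound says that dark solitons of finite depth carry a negligible part
of the energy.

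\paragraph*{Local form of $F$.} Related conserved energies were introduced in
Ref.~\cite{KL}. Fix $\kappa\ge2$ and put $\tau=-i\,\overline{s_-(i\kappa)}$, so
that $\tau'=-2\kappa\tau+\psi-\bar\psi\tau^2$. Set
\[
\alpha=\kappa N_-(i\kappa),\qquad b=\frac{2\kappa\tau}{1-|\tau|^2},\qquad
a=\alpha-\omega,\qquad d=\psi-b .
\]
Direct differentiation gives
\begin{equation}
\alpha^2=\kappa^2+|b|^2,\qquad b'=2\alpha d,\qquad
\alpha'=\omega^2+r-\alpha^2-|d|^2 .
\label{ricc}
\end{equation}
Regard $U=(r,\psi_x)$ and $W=(a,d)$ as vectors in $\R^3$. Then
\begin{equation}
U=W'+2\omega W+Q,\qquad Q=(|W|^2,2ad),\qquad |W|^2\le|Q|\le\sqrt2\,|W|^2 .
\label{miura}
\end{equation}
Averaging the first component and using (\ref{kotani}), we find
$F=\langle|W|^2\rangle$. Both $W'\cdot W$ and $W'\cdot Q=(a^3/3+a|d|^2)'$ are
total derivatives. Moreover $a\ge\kappa-\omega\ge-1/\omega$, so
\[
W\cdot Q=a(a^2+3|d|^2)\ge-3|W|^2/\omega .
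\]
Squaring (\ref{miura}) therefore gives
\begin{equation}
\langle|U-2\omega W|^2\rangle=\langle|W'|^2+|Q|^2\rangle\le e-(4\omega^2-12)F .
\label{energy}
\end{equation}
In particular $F\le e/8$ and $\langle|W|^4\rangle\le e$.

We say that a family of random variables $X$ has the \emph{Lindeberg property} if
\[
\E|X|^2=O(\eps),\qquad \E[\,|X|^2;\,|X|>\delta\,]=o(\eps)
\quad\text{for every }\delta>0 .
\]
The next lemma holds when $\E$ is either the torus mean or the spatial mean of a
single $H^1$ field.

\medskip\noindent\textbf{Lemma 2.} \textit{If $U$ has the Lindeberg property,
then for all $\kappa\ge2$ and $y\in\R$}
\[
\frac{F(\kappa)}\eps-\int\frac{\E\cE_\psi(dk)}{k^2+4\omega^2}\to0,\qquad
\E[\psi_x(y)\bar\psi_x(0)-q(y)\bar q(0)]=o(\eps).
\]

\noindent\textit{Proof.} We first show $\E|W|^4=o(\eps)$. Since
$2\omega-3/\omega\ge3$, Eq.~(\ref{miura}) gives $|W|'\le|U|-3|W|$. Multiply by
$(|W|-\delta)_+$, average, and use the Cauchy-Schwarz inequality:
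\[
9\,\E(|W|-\delta)_+^2\le\E(|U|-3\delta)_+^2=o(\eps).
\]
Together with $\E|W|^2=O(\eps)$, this gives $\E[|W|^4;|W|\le K]=o(\eps)$ for each
$K$. For large $|W|$, multiply the last equation of (\ref{ricc}) by
$(\alpha-2\omega)_+^2$. Since $\alpha^2-\omega^2\ge(\alpha-2\omega)^2+3\omega^2$
for $\alpha\ge2\omega$, the same steps give
\[
\E(\alpha-2\omega)_+^4\le\E(r-3\omega^2)_+^2=o(\eps).
\]
Also $|W|\le2\alpha+\omega+|\psi|$. Hence, for $|W|>K$ with $K$ large, $|W|^4$ is
at most a constant times $(\alpha-2\omega)_+^4+(r-3\omega^2)_+^2$. Thus
$\E|W|^4=o(\eps)$. From $W=(\partial_x+2\omega)^{-1}(U-Q)$ we obtain
\begin{equation}
F=\int\frac{\exp(-2\omega|y|)}{4\omega}\,\E[U(y)\cdot U(0)]\,dy+o(\eps).
\label{Fquad}
\end{equation}

The difference in the second claim is bounded by the mean of
$|U(y)||U(0)||e^{i\phi(y)}-e^{i\phi(0)}|$. The event on which $|U(0)|$ or
$|U(y)|$ exceeds $\delta\le1/2$ contributes $o(\eps)$. On the complement, the
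last factor is at most $3\,|\int_0^y|U|\,dx|$, so the contribution is at most
$3\delta|y|e$. Letting $\delta\to0$ proves the second claim. By dominated
convergence we may then replace $\psi_x$ by $q$ in (\ref{Fquad}), which proves
the first. $\square$

\subsection{Large fluctuations are rare}

A fluctuation of order one disturbs the Weyl functions on a whole range of
$\lambda$. We show that simultaneous disturbances at four separate values of
$\lambda$ have probability much smaller than $\eps$. At $x=0$ define
\[
H(z)=\frac12\left(\frac{1+s_+}{1-s_+}+\frac{1+s_-}{1-s_-}\right)
=\frac{1-s_+s_-}{(1-s_+)(1-s_-)},\qquad Y(z)=\sin^2\arg H(z).
\]
Then $\re H>0$. We extend $H$ to the lower half-plane by
$H(\bar z)=\overline{H(z)}$.

Let the open gaps be $[\lambda_j^-,\lambda_j^+]$, $j=1,\dots,\ell$. Each contains
one Dirichlet eigenvalue $\mu_j$ (boundary condition $f_1=f_2$). Put
$R=\prod_j(z-\lambda_j^-)(z-\lambda_j^+)$ and $P=\prod_j(z-\mu_j)$. The product
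formulas for the periodic and Dirichlet spectra \cite{GK} give $H=\sqrt R/P$.

The torus is parametrized by the $\mu_j$, each running over both sides of its
gap. The angles are $\theta_n=\sum_j\int^{\mu_j}P_n\,d\lambda/\sqrt R$, where the
$P_n$ form a basis of the polynomials of degree less than $\ell$ \cite{GK}.
Taking the Jacobian, as in multiphase averaging \cite{FFM}, we see that the law
of the $\mu_j$ is proportional to
\begin{equation}
\Delta(\mu)\prod_j\frac{d\mu_j}{\sqrt{|R(\mu_j)|}},\qquad
\Delta(\mu)=\prod_{j<l}(\mu_l-\mu_j).
\label{law}
\end{equation}
The following identity is known for random matrix ensembles of this type
\cite{BS}. We include its short proof.

\medskip\noindent\textbf{Lemma 3.} \textit{For distinct nonreal points
$z_1,\dots,z_n,w_1,\dots,w_n$,}
\[
\E\Big[\prod_j\frac{H(w_j)}{H(z_j)}\Big]\det\Big[\frac1{z_j-w_l}\Big]
=\det\Big[\frac{\E[H(w_l)/H(z_j)]}{z_j-w_l}\Big].
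\]

\noindent\textit{Proof.} The factors $\sqrt R$ are not random, so we may replace
$H$ by $1/P$. Form the determinant with columns
$1,x,\dots,x^{\ell-1},(x-w_1)^{-1},\dots,(x-w_n)^{-1}$ and rows
$x=\mu_1,\dots,\mu_\ell,z_1,\dots,z_n$. Subtracting from $(x-w)^{-1}$ its
interpolating polynomial at the $\mu_j$ leaves $P(x)/[P(w)(x-w)]$. The
determinant thus equals
\[
\Delta(\mu)\prod_j\frac{P(z_j)}{P(w_j)}\,\det\Big[\frac1{z_j-w_l}\Big].
\]
Integrate each of the first $\ell$ rows over its gap with weight $|R|^{-1/2}$.
The upper left $\ell\times\ell$ block then has as determinant the normalization
of (\ref{law}). So the left side of the lemma is the determinant of the Schur
complement of this block. The $(j,l)$ entry of the complement depends only on
$z_j$ and $w_l$, and the case $n=1$ identifies it. $\square$

\medskip\noindent\textbf{Lemma 4.} \textit{Let $\eta=\eps^{2/3}$. For every
compact $\Lambda\subset\{|\lambda|>1\}$ and $\delta>0$,}
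\[
\Prob\Big(\int_\Lambda Y(\lambda+i\eta)\,d\lambda\ge\delta\Big)=O(\eps^{4/3}).
\]

\noindent\textit{Proof.} We begin with three bounds on the line $\im z=\eta$:
\begin{equation}
\int_\Lambda\E Y\,d\lambda\le C\Big(\frac\eps\eta+\eta^2\Big),\qquad
\int_\Lambda\E|H|^2d\lambda\le C,\qquad
\int_\Lambda\E|H|^{-2}d\lambda\le\frac C\eta .
\label{three}
\end{equation}
For the first, the definition of $H$ gives
\[
Y\le\varrho:=\frac{|s_+-\bar s_-|^2}{|1-s_+s_-|^2},\qquad
\frac{N_++N_-}2-\re N=\varrho\,\frac{N_++N_-}2\ge\varrho .
\]
By (\ref{kotani}) and (\ref{herg}),
\[
\E Y\le\frac M\eta-\re p'
=\frac{2\eta^2}\pi\int\frac{\Gamma(u)\,du}{[(\lambda-u)^2+\eta^2]^2}.
\]
Now use (\ref{apriori}) for $u$ near $\Lambda$, and $\int\Gamma=O(1)$ elsewhere.

For the second, write $H=1+\sum_{n\ge1}(s_+^n+s_-^n)$ and average over phase
rotations. This gives $\E|H|^2=\E(N_++N_-)/2=M/\eta$, whose integral over
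$\Lambda$ is $O(1+\eps/\eta)$ by the same splitting.

For the third, note that $\re(1/H)>0$. The Herglotz representation and
$\int|\lambda-u+i\eta|^{-2}d\lambda=\pi/\eta$ give
$\int_\Lambda|H|^{-2}d\lambda\le C|H(2i)|^{-2}/\eta$. Finally,
$|H(2i)|^{-1}\le8N_-(2i)=4\alpha$ with $\kappa=2$, and $\E\alpha^2=O(1)$.

Take $\lambda_1,\dots,\lambda_4\in\Lambda$ at mutual distances at least
$\delta/12$. Choose any signs in $w_j=\lambda_j\pm i\eta$, and put
$z_j=\bar w_j$ and $Z_j=H(w_j)/H(z_j)$. Then $|Z_j|=1$ and $1-\re Z_j=2Y_j$,
where $Y_j=Y(\lambda_j+i\eta)$. Define
\[
A_{jl}=\frac{z_j-w_j}{z_j-w_l}\,\E\frac{H(w_l)}{H(z_j)} .
\]
Every principal minor of $[(z_j-w_j)/(z_j-w_l)]$ equals $1+O(\eta^2)$. So Lemma~3
gives $\E\prod_{j\in S}Z_j=\det A_S+O(\eta^2)$ for each subset $S$ of indices.
Summing with signs $(-1)^{|S|}$,
\[
\E\prod_{j=1}^4(1-Z_j)=\det(1-A)+O(\eta^2).
\]
Average this over the sixteen choices of signs. The left side becomes
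$16\,\E\prod Y_j$. In the permutation expansion of the right side, each fixed
index contributes $2\E Y_j$. The other indices are estimated by the
Cauchy-Schwarz inequality. The result is
\[
\E\prod_{j=1}^4Y_j\le C\prod_{j=1}^4
\Big[\E Y_j+\eta\,\big(\E|H(w_j)|^2\;\E|H(w_j)|^{-2}\big)^{1/2}\Big]+C\eta^2 .
\]
By (\ref{three}), the integral of this over all admissible quadruples is at most
\[
C(\eps/\eta+\eta^2+\eta^{1/2})^4+C\eta^2=O(\eps^{4/3}).
\]
On the other hand, suppose $\int_\Lambda Y\ge\delta$. Since $Y\le1$, choosing the
$\lambda_j$ one at a time shows that the integral of $\prod Y_j$ over admissible
quadruples is at least $(\delta/2)^4$. Markov's inequality completes the proof.
$\square$

\medskip
The next step is a rigidity argument of the kind used for reflectionless
operators \cite{CG,Remling}.

\medskip\noindent\textbf{Lemma 5.} \textit{For every $\kappa\ge2$ and
$\delta>0$, $\Prob(|W(0)|\ge\delta)=o(\eps)$.}

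\smallskip\noindent\textit{Proof.} Let $\mathcal B$ be the set of fields on $\R$
with $|W(0)|\ge\delta$ and $\int|U|^2dx/(1+x^2)\le K$. It is compact under
locally uniform convergence and invariant under phase rotations. The second
condition fails with probability at most $\pi e/K$, and $K$ is arbitrary. So it
suffices to prove $\Prob(\mathcal B)=o(\eps)$.

Put $\Lambda_n=\{1+1/n\le|\lambda|\le n\}$ and $\Lambda_n'=[-1+1/n,1-1/n]$. We
claim that for some $n$, all $\eta<1/n$ and all $\psi\in\mathcal B$,
\begin{equation}
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\int_{\Lambda_n}
Y(\lambda+i\eta;e^{i\vartheta}\psi)\,d\lambda+\sigma_\psi(\Lambda_n')\ge\frac1n .
\label{alt}
\end{equation}
Given the claim, one of the two terms is at least $1/2n$. For the second term,
this has probability $o(\eps)$ by (\ref{apriori}). For the first, it forces the
inner integral to exceed $1/4n$ on a fixed fraction of the angles $\vartheta$. By
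phase invariance and Lemma~4, that has probability $O(\eps^{4/3})$.

Suppose that (\ref{alt}) fails for every $n$, at $\psi_n\in\mathcal B$ and
$\eta_n<1/n$. Along a subsequence $\psi_n\to\psi\in\mathcal B$, and
$\sigma_\psi$ vanishes on $(-1,1)$. Let
\begin{equation}
G_\vartheta(z)=\frac1{H(z;e^{i\vartheta}\psi)}
=N-\frac{e^{i\vartheta}s_++e^{-i\vartheta}s_-}{1-s_+s_-}.
\label{G}
\end{equation}
The bounded harmonic functions $\arg H(z+i\eta_n;e^{i\vartheta}\psi_n)$ converge
to $-\arg G_\vartheta(z)$, so their boundary values converge weakly. Hence, for
almost every $\vartheta$, $\arg G_\vartheta=0$ almost everywhere on
$|\lambda|>1$.

Next, $0<\re G_\vartheta<2\re N$, because $G_\vartheta+G_{\vartheta+\pi}=2N$.
Therefore $iG_\vartheta$ continues analytically across $(-1,1)$, where it is real
and increasing. So $\arg G_\vartheta$ equals $\pi/2$ on $(-1,\mu)$ and $-\pi/2$
on $(\mu,1)$, for some $\mu=\mu(\vartheta)\in[-1,1]$. The boundary values of the
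argument and the limit $G_\vartheta(i\infty)=1$ determine the function:
$G_\vartheta=(z-\mu)/p_0$.

By (\ref{G}), $\mu=\mu_0+\re(ce^{i\vartheta})$ with constants $\mu_0\in\R$ and
$c\in\mathbb C$, and
\[
N=\frac{z-\mu_0}{p_0},\qquad \frac{2s_+}{1-s_+s_-}=\frac c{p_0},\qquad
\frac{2s_-}{1-s_+s_-}=\frac{\bar c}{p_0}.
\]
The identity $N^2-4s_+s_-/(1-s_+s_-)^2=1$ forces $\mu_0=0$ and $|c|=1$. Then
$s_+=c/(z+p_0)$ and $s_-=\bar c/(z+p_0)$, which are the Weyl functions of the
constant field $c$. Thus $\psi\equiv c$ and $W=0$, contradicting
$\psi\in\mathcal B$. $\square$

\subsection{The relaxed spectrum}

\noindent\textit{Proof of Theorem 1(a).} Lemma~5 and $\E|W|^4\le e$ give
\[
\E[|W|^2;|W|>\delta]\le[e\,\Prob(|W|>\delta)]^{1/2}=o(\eps).
\]
So $W$ has the Lindeberg property for every $\kappa$. By (\ref{energy}) and
(\ref{hyp}),
\[
\limsup_{\eps\to0}\frac{\E|U-2\omega W|^2}\eps\le
\int\Big(1-\frac{4\omega^2-12}{k^2+4\omega^2}\Big)\cE_\infty(dk),
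\]
and the right side vanishes as $\kappa\to\infty$. With $V=2\omega W$ we have
\[
|U|^2\,\mathbf 1_{|U|>\delta}\le4|U-V|^2+4|V|^2\,\mathbf 1_{|V|>\delta/2}.
\]
Hence $U$ has the Lindeberg property. By Lemma~2, the Stieltjes transform of
$\E\cE_\psi$ in the variable $k^2$ converges to that of $\cE_\infty$. The
measures are even and their total masses converge, so
$\E\cE_\psi\to\cE_\infty$. $\square$

\medskip\noindent\textit{Proof of Theorem 1(b).} Let $v=\im q$. Pass to a
subsequence along which the $r$ part and the $v$ part of $\E\cE_\psi$ converge,
to $\cE_r$ and $\cE_v$. Write $X\approx X'$ when $\E|X-X'|^2=o(\eps)$. The
Lindeberg property gives $|\psi|-1\approx r/2$, so the $\re q$ part converges to
$k^2\cE_r/4$.

We need one estimate. If $B$ is bounded and $\Prob(|B|>\delta)=O(\eps)$ for each
$\delta>0$, then
\begin{equation}
\E[\,|B|\,(|f|*|U|^2)\,]=o(\eps)\qquad\text{for every integrable }f .
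\label{rare}
\end{equation}
Indeed, at each point
$\E|B||U|^2\le\delta e+C\delta_1^2\,\Prob(|B|>\delta)+C\,\E[|U|^2;|U|>\delta_1]$.
Let $\eps$, then $\delta_1$, then $\delta$ tend to zero.

The current $J=\im\bar\psi\psi_x$ satisfies $|J-v|\le|U|^2$, and (\ref{gpe})
gives
\[
r_t=-2J_x,\qquad J_t=-\big(2r-\tfrac12r_{xx}+r^2+2|\psi_x|^2\big)_x .
\]
Take a real Schwartz function $f$, and put $X_1=f'*r$ and $X_2=f*J$ at $x=0$. Let
$\chi$ be smooth and compactly supported, with $\chi(x)=x$ on $[-1,1]$.
Stationarity gives
\[
\E[\chi'(X_1)\chi(X_2)\,\partial_tX_1+\chi(X_1)\chi'(X_2)\,\partial_tX_2]=0 .
\]
By (\ref{rare}), we may replace $J$ by $v$ in $\partial_tX_1$ and drop the
quadratic terms in $\partial_tX_2$, at a cost $o(\eps)$. Convolution with a
Schwartz function preserves the Lindeberg property. Together with (\ref{rare})
for $B=\min(1,|f|*|U|^2)$, this gives $\chi'(X_1)\chi(X_2)\approx f*v$ and
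$\chi(X_1)\chi'(X_2)\approx f'*r$. In the limit,
\[
\int k^2|\hat f(k)|^2\,\big[(2+k^2/2)\,d\cE_r-2\,d\cE_v\big]=0 .
\]
Thus $\cE_v=(1+k^2/4)\cE_r$ away from $k=0$, and $\cE_\infty=(2+k^2/2)\cE_r$.
This is the formula for $S_k$. By the second claim of Lemma~2, the spectra of
$\psi_x$ and $q$ have the same symmetrized limit $\cE_\infty-\cE_r$. This is the
formula for $n_k$. $\square$

\subsection{Long-wave initial conditions}

\noindent\textit{Proof of Theorem 2.} The function $\min(r,K)$ has mean square
gradient $o(\eps)$. The remainder $(r-K)_+$ carries a vanishing fraction of the
energy as $K\to\infty$. Hence the initial spectrum concentrates at $k=0$.

To compute $F$, put $\beta=\sqrt{\kappa^2+|\psi|^2}=\sqrt{\omega^2+r}$ and
$y=\alpha-\beta$. By (\ref{ricc}), $|y|\le|d|$ and $d'+2\alpha d=\psi_x$. Since
$\alpha\ge\kappa$, the latter equation gives
$\langle|d|^2\rangle\le\langle|\psi_x|^2\rangle/4\kappa^2$. Divide
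$\alpha'=-2\beta y-y^2-|d|^2$ by $\beta$ and average:
\[
2\langle y\rangle=-\Big\langle\frac{y^2+|d|^2}\beta\Big\rangle
-\Big\langle\frac{y\beta'}{\beta^2}\Big\rangle .
\]
As $|\beta'|\le|\psi_x|$, we get
$2|\langle y\rangle|\le\langle|\psi_x|^2\rangle/\kappa^3$. Since
$M(i\kappa)=\langle\alpha\rangle$, it follows that
\[
\Big|F(\kappa)-\big\langle(\sqrt{\omega^2+r}-\omega)^2\big\rangle\Big|
\le\frac{\omega}{\kappa^3}\langle|\psi_x|^2\rangle=o(\eps).
\]
For $r>0$, elementary integration gives
\[
\int\frac{k^2\sqrt{(4r-k^2)_+}}{k^2+4\omega^2}\frac{dk}{2\pi}
=(\sqrt{\omega^2+r}-\omega)^2,\qquad
\int k^2\sqrt{(4r-k^2)_+}\,\frac{dk}{2\pi}=r^2 .
\]
So (\ref{slow}) implies (\ref{hyp}) with the spectrum (\ref{abel}). Both $e$ and
$F$ are continuous on $H^1$, so sufficiently weak noise preserves (\ref{hyp}).

With $u=k^2/4$, the condition $E=E_{\rm BE}$ reads
\begin{equation}
2\int\sqrt{(r-u)_+}\,\nu(dr)=h(u),\qquad u>0 .
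\label{inv}
\end{equation}
Integrating against $(u-u_0)_+^{-1/2}$ determines $\int(r-u_0)_+\,d\nu$ for all
$u_0>0$. Hence there is at most one solution. Now write
\[
h(u)=\sum_{n\ge1}\exp\Big[\tfrac12\ln(1+1/u)-4n\sqrt{u(1+u)}/T\Big].
\]
Each exponent has a positive second derivative. Therefore $h''>0$ and $\nu_T>0$.
Inserting (\ref{nuT}) into the left side of (\ref{inv}) and exchanging the
integrals gives $\int_u^\infty(w-u)h''(w)\,dw=h(u)$, as required. Also
$\int r^2\nu_T\,dr=\int E_{\rm BE}\,dk/2\pi<\infty$.

Finally we construct the fields. Restrict $\nu_T$ to $[\delta,1/\delta]$, where
$\delta\to0$ so slowly that the mass and first moment of the restriction are
$o(\eps^{-1/2})$. Choose a periodic function $r$ whose nonzero values are
distributed as $\eps$ times this restriction. Smooth it and subtract its mean,
changing it by $o(\eps)$ in mean square. Put $\psi_0=\sqrt{1+r}$, and stretch the
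period until $\langle|\psi_{0x}|^2\rangle\le\eps^2$. Then (\ref{slow}) holds, and
$L$ may be any multiple of the period. $\square$

\section{Discussion and conclusions}

Theorem~2 describes a complete redistribution of energy. Initially the energy
sits at $k\to0$. At late times it follows the Bose-Einstein curve, including the
cusp at the origin and the particle-like tail. The required state consists of
broad density humps, with $\nu_T\simeq(3T/16)\,r^{-5/2}$ at small $r$. By
(\ref{abel}), regions with density excess $r$ feed the modes $|k|<2\sqrt r$.
Planck's constant does not appear in (\ref{gpe}), and it enters the final
spectrum only through the initial state.

Other initial states behave very differently. Suppose that $U$ has the Lindeberg
property already at $t=0$, and that the initial spectrum converges. Then Lemma~2
gives (\ref{hyp}), with $\cE_\infty$ equal to the initial spectrum. Such a
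spectrum is frozen.

This case includes both random-phase ensembles of Ref.~\cite{GM}, when
$\gamma\to0$ and $L\to\infty$ at fixed bandwidth and fixed energy per mode. (We
modify $\sqrt{\bar n+\delta n}$ smoothly where $\delta n<-\bar n/2$, so that the
field is defined, and add weak noise.) In those ensembles $\delta n/\bar n$, its
gradient and $\phi_x$ are sums of independent cosines with total variance
$O(\eps)$. Their fourth moments are $O(\eps^2)$, which gives the Lindeberg
property in probability. The redistribution seen in Ref.~\cite{GM} is therefore
an effect of finite $\gamma$, and it disappears in this limit.

A rough estimate, which is not part of the proof, suggests why that simulation
looked thermal. Its parameters give $e\approx0.03$, a typical $|r|\approx0.12$,
and hence a spreading range $2\sqrt{|r|}\approx0.7$. This happens to match the
thermal wave number $k\approx0.66$, defined by $\Omega_k=T$ at the equivalent
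temperature of that run.

Our results have definite limits. Time is sent to infinity before $\gamma\to0$,
and we obtain no relaxation rate. Spectra converge after averaging over small
intervals of $k$. We make no claim about higher correlations or about the decay
of the first-order correlation function at large distances. Condition
(\ref{hyp}) excludes states in which dark solitons of finite depth hold a finite
share of the energy.

In summary, the integrable GPE can turn long-wave initial states into an exact
Bose-Einstein spectrum in the weak-interaction limit, at any temperature and in
arbitrarily long systems. Within the class (\ref{slow}), this happens precisely
when the initial density distribution is (\ref{nuT}).

\end{document}
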